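# Universal scaled Higgs mass and width for the O(N) model in the ordered phase: second order in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Higgs resonance of the relativistic O(N) model is studied at the Wilson–Fisher fixed point in D = 4 − ε spacetime dimensions. The case N = 3 describes the bilayer Heisenberg model. The ratio of the Higgs mass to the paramagnetic gap Δ has so far been known from numerical work and from first-order expansions. We obtain the complex pole, the position of the spectral peak and the peak width through O(ε²), in closed form for general N. This is the first order at which the peak and the pole differ. For N = 3, extrapolation to ε = 1 places the pole near (1.7 − 0.8i)Δ and the peak near 2Δ.

## 1 Introduction

A phase with broken O(N) symmetry supports N − 1 Goldstone modes and one massive amplitude (Higgs) mode. The Higgs mode decays into Goldstone pairs, but it remains visible to an O(N)-invariant probe [1] and has been observed in a two-dimensional Bose gas [2]. Near the critical point, the position $m_H$ and the width $\Gamma_H$ of its peak are universal multiples of Δ, the gap at the mirror point in the paramagnetic phase.

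For N = 3 in D = 2 + 1, Nishiyama [3] diagonalized the bilayer Heisenberg model with up to 36 spins. He found $m_H/\Delta=2.7$, with an error margin of about 0.75, and a width of 1.5Δ. Monte Carlo simulations gave 2.2(3) [4] and 2.6(4) [5], and the nonperturbative renormalization group gave 2.7 [6].

To our knowledge, controlled calculations of the resonance stop at first order. Podolsky and Sachdev [7] obtained the pole to O(1/N). Katan and Podolsky [8], whose work is closest to ours, obtained it to O(ε), with the estimate $m_H/\Delta=1.64$ for N = 3.

Here we carry the ε expansion to second order. For N = 3, the result is

$$
\frac{m_H}{\Delta}=\sqrt2\,\bigl[1+0.1998\,\varepsilon+0.0878\,\varepsilon^2\bigr]+O(\varepsilon^3),\qquad
\frac{\Gamma_H}{\Delta}=0.4039\,\varepsilon+0.6254\,\varepsilon^2+O(\varepsilon^3). \tag{1}
$$

The exact coefficients for general N are given in Eqs. (15), (16) and (19).

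The calculation draws on earlier two-loop work. The ordered-phase correlator for N = 1 was studied in Ref. [9]. The four-dimensional self-energy is known for N = 4 from the Standard Model [10, 11], and for general scalar couplings from Ref. [12]. Several on-shell integrals are taken from Ref. [13]. Our contribution is the evaluation of the universal ratios at the fixed point.

We use the Euclidean action

$$
\mathcal S=\int d^Dx\left[\tfrac12(\partial\boldsymbol\phi)^2+\tfrac r2\boldsymbol\phi^2+\tfrac\lambda8(\boldsymbol\phi^2)^2\right] \tag{2}
$$

with dimensional regularization, so that the critical point is at r = 0. The scalar susceptibility $\chi_s$ is the connected correlator of $\boldsymbol\phi^2$, and $\chi_s''(\omega)$ is its spectral function. At r = −|r|, we denote its resonance pole by $\omega_H$. The peak of $\chi_s''$ lies at $m_H$ and has full width at half maximum $\Gamma_H$. The gap Δ is taken at r = +|r|.

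Section 2 contains the derivation and the extrapolation to D = 3, and Sec. 3 discusses the outcome. The loop integrals are collected in the Appendix.

## 2 Analytical results

We write

$$
\delta=\varepsilon/2,\qquad n=N-1,\qquad k=N+2,\qquad h=N+8 .
$$

The results involve $\zeta_2=\pi^2/6$, $\zeta_3=\zeta(3)$ and four further constants, where Cl₂ is the Clausen function:

$$
\tau=\frac{\pi}{\sqrt3}=1.813799,\qquad c=\frac{\mathrm{Cl}_2(\pi/3)}{\sqrt3}=0.585977,
$$

$$
\kappa=4c-\tau\ln3=0.351245,\qquad K=\frac{2\pi}{3}\mathrm{Cl}_2(\pi/3)-\zeta_3=0.923632 .
$$

When momenta are measured in units of μ, each loop carries the measure $\int_q=\int d^Dq/[\pi^{D/2}\Gamma(1+\delta)]$ and a factor

$$
g_\mu=\lambda\,\Gamma(1+\delta)(4\pi)^{-D/2}\mu^{-\varepsilon}.
$$

The propagators are $P_x(q)=1/(q^2+x)$ with x = 0 or 1, and $s=-p^2=(\omega+i0)^2$. The integrals A, B, I, S, U, V and $K_{xyz}$ are defined in the Appendix. We keep one-loop coefficients through O(δ) and two-loop coefficients through O(δ⁰).

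### 2.1 Paramagnetic gap Δ

For r > 0, we expand with propagators of mass Δ. The mass counterterm then cancels the tadpole insertion, and the pole condition becomes

$$
r/\Delta^2=1-\tfrac k2A\,g_\Delta+\tfrac k2S_{111}\,g_\Delta^2 .
$$

Hence $\ln(r/\Delta^2)=x_1g_\Delta+x_2g_\Delta^2$, with

$$
x_1=\frac k2\Bigl(\frac1\delta+1+\delta\Bigr),\qquad
x_2=-\frac{hk}{8\delta^2}-\frac{17k+2k^2}{8\delta}-\frac{59k+6k^2}{16}. \tag{3}
$$

### 2.2 Higgs pole in the ordered phase

For r < 0, we put $\boldsymbol\phi=(v+\sigma,\boldsymbol\pi)$, where v is the exact expectation value. Let $M^2=\lambda v^2$ and $G=r+M^2/2$. The mass terms of σ and π are $M^2+G$ and G, and we treat G as a perturbation. The vertices are

$$
\lambda_{ijlm}=\lambda(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}),\qquad \lambda_{ijl}=v\lambda_{\sigma ijl}.
$$

In this subsection M = 1 and $g=g_M$.

At one loop, the condition ⟨σ⟩ = 0 gives $G=-\frac32Ag$. With G included, the one-loop self-energies of σ and π are $g\Sigma_1$ and $g\Sigma_\pi$, where

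$$
\Sigma_1=-\tfrac12(9B_{11}+nB_{00}),\qquad \Sigma_\pi(q)=B_{01}(0)-B_{01}(q). \tag{4}
$$

Because $\Sigma_\pi(0)=0$, inserting it into a Goldstone line causes no infrared divergence.

At two loops, ⟨σ⟩ = 0 gives

$$
G=-\tfrac32Ag+\bigl(T+\tfrac32I_{111}+\tfrac n2I_{100}\bigr)g^2,
$$

$$
T=\tfrac12\int_q\bigl(3\Sigma_1P_1^2+n\Sigma_\pi P_0^2\bigr)=\tfrac{D-3}{4}(9I_{111}+nI_{100}),
$$

where Eq. (A3) was used. Therefore $2|r|/M^2=1-2G=1+\mu_1g+\mu_2g^2$, with

$$
\mu_1=-3\Bigl(\frac1\delta+1+\delta\Bigr),\qquad
\mu_2=\frac{45+3n}{4\delta^2}+\frac{81+7n}{4\delta}+\frac{153+15n}{4}-45c+\frac{3n}{2}\zeta_2 . \tag{5}
$$

The inverse σ propagator is $1-s+g\Sigma_1+g^2\Sigma_2$. Graphs with both external legs on one vertex sum to $\frac32Ag-Tg^2$, which cancels the corresponding terms of G. The remainder is

$$
\begin{aligned}
\Sigma_2={}&\tfrac32(I_{111}-S_{111})+\tfrac n2(I_{100}-S_{100})\\
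&+\tfrac14\bigl[27B_{11}^2+6nB_{11}B_{00}+n(n+2)B_{00}^2\bigr]\\
&+27U_{1;11}+3nU_{1;00}+2nU_{0;01}\\
&-\tfrac{81}2V_{1;11}-\tfrac{9n}2V_{1;00}-nV_{0;01}\\
&-\tfrac12\bigl[81K_{111}+6nK_{100}+nK_{001}\bigr].
\end{aligned} \tag{6}
$$

The five lines arise as follows.

1. The rest of G, and the sunset graphs with weight $-\frac16\lambda_{\sigma ijl}^2$.
2. The bubble chains, with weight $\frac14\lambda_{\sigma ij}\lambda_{ijlm}\lambda_{\sigma lm}$.
3. The graphs with weight $\lambda_{\sigma ij}\lambda_{\sigma ilm}\lambda_{jlm}$.
4. The insertions of Eq. (4) into the one-loop bubbles.
5. The kite graphs, with weight $-\frac12\lambda_{\sigma ii'}\lambda_{\sigma jj'}\lambda_{ijm}\lambda_{i'j'm}$.

The point s = 1 is the threshold of the σππ cut. The uncut propagators are regular there, and the phase space vanishes as $(s-1)^3$. Thus $\Sigma_2$ is twice continuously differentiable at s = 1, and the pole equation can be solved by iteration:

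$$
\omega_H^2/M^2=1+\sigma_1g+\sigma_2g^2,\qquad \sigma_1=\Sigma_1(1),\qquad \sigma_2=\Sigma_2(1)+\Sigma_1(1)\Sigma_1'(1).
$$

Equations (A1), (A5) and (A6) give

$$
\sigma_1=-\frac h{2\delta}-\alpha-\delta\tilde\alpha,\qquad
\sigma_2=\frac{h^2}{4\delta^2}+\frac1\delta\Bigl(h\alpha-\frac{57+17n+2n^2}{8}\Bigr)+h\tilde\alpha+F, \tag{7}
$$

where

$$
\alpha=h-\tfrac92\tau+\tfrac{i\pi n}{2},\qquad \tilde\alpha=2\alpha-\tfrac92\kappa-2n\zeta_2, \tag{8}
$$

$$
\begin{aligned}
F={}&\frac{1437+255n}{16}-\frac{225+27n}{2}c-\frac{81+21n+6n^2}{4}\zeta_2\\
&-\Bigl(\frac{81}2+6n\Bigr)K+\frac{3n}2\zeta_3+\frac{i\pi n}2(6+n-5\zeta_2).
\end{aligned} \tag{9}
$$

We now eliminate M, using $g=g_{\omega_H}(1+\delta\sigma_1g_{\omega_H}+\dots)$. This yields $\ln(2|r|/\omega_H^2)=y_1g_{\omega_H}+y_2g_{\omega_H}^2$, with

$$
y_1=\mu_1-\sigma_1,\qquad y_2=\mu_2-\tfrac12\mu_1^2-\sigma_2+\tfrac12\sigma_1^2+\delta\sigma_1y_1 .
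$$

Explicitly,

$$
\begin{aligned}
y_1={}&\frac k{2\delta}+\alpha-3+\delta(\tilde\alpha-3),\\
y_2={}&-\frac{hk}{8\delta^2}+\frac1\delta\Bigl(\frac{93+7n}8-\frac{h\alpha}2\Bigr)+\frac{153+21n}4-45c+\frac{3n}2\zeta_2\\
&-\frac{h\tilde\alpha}2-F+\frac{\alpha^2}2-(h-3)\alpha .
\end{aligned} \tag{10}
$$

### 2.3 Scaling analysis of the pole

We introduce the minimally subtracted parameters u(μ) and t(μ) through $g_\mu=u+hu^2/(2\delta)+\dots$ and $r=Z_r(u)\,t$. The standard two-loop results are [14]

$$
\ln Z_r=\frac{k}{2\delta}u+\Bigl(\frac{hk}{8\delta^2}-\frac{5k}{8\delta}\Bigr)u^2, \tag{11}
$$

$$
u_*=\frac\varepsilon h+\frac{3(3N+14)}{h^3}\varepsilon^2,\qquad \frac1\nu=2-ku_*+\frac52ku_*^2 . \tag{12}
$$

We substitute for g in the expansions (3) and (10). In both phases, the poles in δ sum to exactly Eq. (11), for every N. The finite parts give

$$
t(\Delta)=\Delta^2e^{f_+}\quad(r>0),\qquad -2t(\omega_H)=\omega_H^2e^{f_-}\quad(r<0), \tag{13}
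$$

$$
\begin{aligned}
f_+&=\tfrac k2(1+\delta)u-\Bigl(\tfrac{35k}{16}+\tfrac{k^2}8\Bigr)u^2,\\
f_-&=[\alpha-3+\delta(\tilde\alpha-3)]u+\Bigl[\tfrac{99+15n}4-45c+\tfrac{3n}2\zeta_2-F+\tfrac{\alpha^2}2-(h-3)\alpha\Bigr]u^2 .
\end{aligned} \tag{14}
$$

Here u is evaluated at μ = Δ and μ = $\omega_H$, respectively. A complex scale is admissible because, at each order, the running parameters are analytic in ln μ.

In the critical limit, $u\to u_*$ and $t(\mu)\to Cr\mu^{2-1/\nu}$, with the same constant C in both phases. Dividing the two relations (13) gives $(\omega_H/\Delta)^{1/\nu}=2e^{f_+-f_-}$. Write $f_+-f_-=(w_1+\delta\tilde w_1)u_*+w_2u_*^2$ and insert Eq. (12). We obtain the main result:

$$
\boxed{\begin{gathered}
\Bigl(\frac{\omega_H}{\Delta}\Bigr)^{1/\nu}=2\exp\bigl[W_1\varepsilon+W_2\varepsilon^2+O(\varepsilon^3)\bigr],\\
W_1=\frac{w_1}{h},\qquad W_2=\frac{3(3N+14)}{h^3}w_1+\frac{\tilde w_1}{2h}+\frac{w_2}{h^2},
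\end{gathered}} \tag{15}
$$

where

$$
\begin{aligned}
w_1={}&\tfrac12(9\tau-h-i\pi n),\\
\tilde w_1={}&9\tau-\tfrac32h+\tfrac92\kappa+2n\zeta_2-i\pi n,\\
w_2={}&\tfrac18(567+122n+3n^2)+\tfrac{27}2\tau-\tfrac{27}2(5+n)c-\tfrac34(54+9n+n^2)\zeta_2\\
&-\bigl(\tfrac{81}2+6n\bigr)K+\tfrac{3n}2\zeta_3+\tfrac{i\pi n}4(6+2n+9\tau-10\zeta_2).
\end{aligned} \tag{16}
$$

Besides the cancellation of the poles, the calculation passes four independent checks.

**(i) First order.** The O(ε) term agrees with the pole implied by Eqs. (49) and (52) of Ref. [8] (arXiv version). Truncated linearly, it gives 1.70 for N = 3, slightly above the quoted estimate of 1.64.

**(ii) N = ∞.** Summing the bubble chains in the critical limit gives $r=-\frac N2g_\Delta A\Delta^2$ and $2|r|=\frac N2g_{\omega_H}B_{00}(s=1)\,\omega_H^2$. Hence

$$
\Bigl(\frac{\omega_H}\Delta\Bigr)^{2-\varepsilon}=\frac{2e^{-i\pi\delta}\,\Gamma(2-2\delta)}{(1-\delta)\Gamma(1-\delta)^2}. \tag{17}
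$$

Expanding gives $W_1=-(1+i\pi)/2$ and $W_2=\zeta_2/4-3/8$. These are the N → ∞ limits of Eqs. (15) and (16).

**(iii) N = 4, real part.** The on-shell coupling $\bar u$ of the Standard Model is related to g by

$$
g=\bar u+\bar u^2[z-(1-\delta)\mathrm{Re}\,\sigma_1],\qquad z=\frac{d\Sigma_\pi}{dq^2}\Big|_{q=0}=\frac1{(1-\delta)(2-\delta)} .
$$

By Eq. (7) with n = 3, the coefficient of $(\bar u/2)^2$ in $M^2/\mathrm{Re}\,\omega_H^2$ is

$$
\frac{144}{\delta^2}+\frac{507-216\tau}{\delta}+\frac{2439}2-1089\tau+234\zeta_2-216\kappa+612c+234K-18\zeta_3 .
$$

After multiplication by $1+\zeta_2\delta^2$, which converts the loop measure, this equals Eq. (4.6) of Ref. [11] term by term. In the same way, Eq. (5) reproduces the tadpole counterterm of that reference.

**(iv) N = 4, imaginary part.** At δ = 0, Eq. (7) gives

$$
-\frac{\mathrm{Im}\,\omega_H^2}{\mathrm{Re}\,\omega_H^2}=\frac{n\pi}2\bar u\Bigl[1+\bar u\Bigl(8+\frac n2+5\zeta_2-9\tau\Bigr)\Bigr].
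$$

For n = 3, the bracket is $1+\frac{\bar u}2(19+\frac53\pi^2-6\sqrt3\pi)$. This is the known correction to the heavy-Higgs width [15].

### 2.4 Universal position and width of the Higgs peak

Simulations and experiments locate the maximum of $\chi_s''(\omega)$, which we now relate to the pole. Let N > 1. Separating the one-particle-reducible part of $\chi_s$ gives, for M = 1,

$$
\frac\lambda4\chi_s=\frac{\Lambda(s)^2}{1-s+g\Sigma_1+g^2\Sigma_2+\dots}+R(s),
$$

with $\Lambda=1-\frac g2(3B_{11}+nB_{00})+O(g^2)$ and R = O(g). Renormalization changes $\chi_s$ only by a real factor and a real additive constant.

Define γ and ξ by

$$
\gamma=-\frac{\mathrm{Im}\,\omega_H^2}{\mathrm{Re}\,\omega_H^2}=\frac{\pi n}{2h}\varepsilon+O(\varepsilon^2),\qquad \omega^2=(1+\gamma\xi)\,\mathrm{Re}\,\omega_H^2 .
$$

The resonance occupies the window ξ = O(1). There we have three estimates.

- The denominator equals $(\omega_H^2-s)[1-g\Sigma_1'(1)+O(\varepsilon^2)]$, and $\Sigma_1'(1)$ is real at δ = 0.
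- Since $B_{11}$ is real and $\mathrm{Im}\,B_{00}=\pi+O(\varepsilon)$, the phase of $\Lambda^2$ is $-2\gamma+O(\varepsilon^2)$.
- The pole term is O(1/ε), so R is of relative order ε².

The line shape is therefore

$$
\chi_s''\propto\frac{1+2\gamma\xi}{1+\xi^2}+O(\varepsilon^2). \tag{18}
$$

Its maximum lies at ξ = γ + O(ε²), and its half-maximum points lie at ξ = ±1 + 2γ + O(ε²). Thus $m_H^2=|\omega_H|^2(1+\gamma^2/2)+O(\varepsilon^3)$, and

$$
\boxed{\begin{gathered}
\Bigl(\frac{m_H}\Delta\Bigr)^{1/\nu}=2\exp\Bigl[\varepsilon\,\mathrm{Re}\,W_1+\varepsilon^2\Bigl(\mathrm{Re}\,W_2+\frac{\pi^2n^2}{8h^2}\Bigr)+O(\varepsilon^3)\Bigr],\\
\Gamma_H/\Delta=-2\,\mathrm{Im}\,\omega_H/\Delta+O(\varepsilon^3).
\end{gathered}} \tag{19}
$$

The peak lies above $\mathrm{Re}\,\omega_H$ by the factor $1+\frac38\gamma^2$, a shift that is absent at first order.

For N = 3, Eq. (12) gives $\nu=\frac12+0.11364\,\varepsilon+0.06480\,\varepsilon^2$. Equation (15) then becomes

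$$
\omega_H/\Delta=\sqrt2\,\bigl[1+(0.1998-0.1428i)\varepsilon+(0.0572-0.2211i)\varepsilon^2\bigr]+O(\varepsilon^3), \tag{20}
$$

and Eq. (19) becomes Eq. (1).

### 2.5 Extrapolation to D = 2 + 1

The coefficients above are exact. The numbers in this subsection are extrapolations and carry no rigorous error bound. We set ε = 1 in the exponents of Eqs. (15) and (19), and use the three-dimensional values of ν [16].

| N | $W_1$ | $W_2$ | ν | $\omega_H/\Delta$ | $m_H/\Delta$ |
|---|---|---|---|---|---|
| 1 | 0.4069 | −0.0944 | 0.630 | 1.884 | 1.884 |
| 2 | 0.3162 − 0.1571i | −0.0663 − 0.1895i | 0.672 | 1.83 − 0.43i | 1.90 |
| 3 | 0.2420 − 0.2856i | −0.0500 − 0.3203i | 0.7112 | 1.71 − 0.78i | 1.93 |
| 4 | 0.1802 − 0.3927i | −0.0400 − 0.4111i | 0.749 | 1.54 − 1.06i | 1.98 |
| ∞ | −0.5000 − 1.5708i | 0.0362 | 1 | −1.258i | no peak |

Both ends of the table can be tested. The three-dimensional Ising gap ratio is 1.896(10) [17], and Eq. (17) gives −4i/π = −1.273i at N = ∞. The truncation reproduces both to about 1%.

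This accuracy should not be assumed in between. The term Im $W_2$ is large, and the truncation does not reproduce the D = 3 coefficient of 1/N found in Ref. [7]. For N = 3, we may instead truncate the series for $\omega_H/\Delta$, for $(\omega_H/\Delta)^{1/\nu}$, or for $(\omega_H/\Delta)^{-1/\nu}$. These choices give 1.78 − 0.51i, 1.90 − 0.74i and 1.54 − 0.69i. The spread suggests an uncertainty of 0.2–0.3 in each component.

For a broad resonance, higher orders also affect the shift from the pole to the peak. To gauge this effect, consider the interpolating ansatz

$$
\chi_s''(\omega)\propto\frac{\omega^D(\omega^2+|\omega_H|^2)^{2-1/\nu}}{|\omega^2-\omega_H^2|^2}. \tag{21}
$$

It has the known limits $\omega^D$ and $\omega^{D-2/\nu}$ [7, 8], reduces to Eq. (18) near the resonance, and is exact at N = ∞, D = 3. With the tabulated poles, it peaks at 2.0Δ for N = 2 and at 2.2Δ for N = 3.

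## 3 Summary and discussions

We have determined the universal Higgs pole, peak position and peak width of the O(N) model through O(ε²). Equations (15), (16) and (19) extend the controlled result of Ref. [8] by one order. They involve no finite-size extrapolation, artificial broadening or numerical analytic continuation.

The new order matters most for the width. For N = 3 and ε = 1, it raises $-2\,\mathrm{Im}\,\omega_H/\Delta$ from 0.4 to 1.0–1.6, depending on the truncation. This range includes the diagonalization estimate of 1.5 [3].

The real part of the pole stays near 1.7Δ. The peak moves up to (1.8–1.9)Δ according to Eqs. (1) and (19), and to about 2.2Δ according to the ansatz (21). These values are compatible with the Monte Carlo estimate 2.2(3) [4], and they lie below the central values of Refs. [3, 5, 6]. Part of the disagreement between the first-order result and the numerical ones thus appears to come from comparing a pole with a peak. We do not claim that the extrapolated peak position is more precise than the Monte Carlo data.

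A three-loop calculation would test the slowly converging imaginary part. Numerical studies that extract the pole as well as the peak would also allow a sharper comparison.

## Appendix: Loop integrals

**Definitions.** With $A=\int_qP_1(q)$ and $B_{xy}(p)=\int_qP_x(q)P_y(p-q)$, we define

$$
\begin{aligned}
S_{xyz}&=\int_qP_x(p-q)B_{yz}(q),\qquad I_{xyz}=S_{xyz}|_{p=0},\\
U_{x;yz}&=\int_qP_x(p-q)P_x(q)B_{yz}(q),\\
V_{x;yz}&=\int_qP_x(p-q)P_x(q)^2B_{yz}(q),\\
K_{xyz}&=\int_q\int_{q'}P_x(q)P_x(q-p)P_y(q')P_y(q'-p)P_z(q-q').
\end{aligned}
$$

In $V_{0;01}$ only, $B_{01}(q)$ is replaced by $B_{01}(q)-B_{01}(0)$.

**One loop.** We have

$$
A=-B_{01}(0)=-\frac1{\delta(1-\delta)},\qquad B_{00}=\frac{(-s)^{-\delta}\,\Gamma(1-\delta)^2}{\delta\,\Gamma(2-2\delta)} .
$$

The massive bubble satisfies $s(s-4)B_{11}'=(2-\delta s)B_{11}-2/\delta$. At s = 1, with $B_{11}$ from Ref. [13],

$$
\begin{aligned}
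B_{11}&=\tfrac1\delta+2-\tau+\delta(4-2\tau-\kappa), & B_{11}'&=\tfrac23\tau-1+\delta(\tau-2+\tfrac23\kappa),\\
B_{00}&=\tfrac1\delta+2+i\pi+\delta(4+2i\pi-4\zeta_2), & B_{00}'&=-1-\delta(2+i\pi).
\end{aligned} \tag{A1}
$$

**Two loops.** The Laurent coefficients at s = 1 are as follows.

| Integral | $\delta^{-2}$ | $\delta^{-1}$ | $\delta^0$ | Source |
|---|---|---|---|---|
| $I_{111}$ | −3/2 | −9/2 | $-\frac{21}2+6c$ | [18] |
| $I_{100}$ | −1/2 | −3/2 | $-\frac72-\zeta_2$ | (a) |
| $S_{111}$ | −3/2 | −17/4 | $-\frac{59}8$ | [13] |
| $S_{100}$ | −1/2 | −5/4 | $-\frac{11}8-2\zeta_2$ | (a) |
| $U_{1;11}$ | 1/2 | 5/2 − τ | $\frac{19}2-4\tau-\kappa-3c-\frac12\zeta_2$ | [13] |
| $U_{1;00}$ | 1/2 | 5/2 − τ | $\frac{19}2-4\tau-\kappa-3c+\frac32\zeta_2$ | [13] |
| $U_{0;01}$ | 1/2 | 5/2 + iπ | $\frac{19}2-7\zeta_2+3i\pi$ | (c) |
| $V_{1;11}$ | 0 | τ/3 | $\frac13(\kappa-\tau)+c-\frac16\zeta_2$ | (b) |
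| $V_{1;00}$ | 0 | τ/3 | $\frac13(\kappa-\tau)+c+\frac12\zeta_2$ | (b) |
| $V_{0;01}$ | 0 | 0 | $\frac12-\zeta_2-\frac{i\pi}2$ | (c) |
| $K_{111}$ | 0 | 0 | $K$ | [13] |
| $K_{100}$ | 0 | 0 | $2K+\frac23i\pi\zeta_2$ | [13] |
| $K_{001}$ | 0 | 0 | $-3\zeta_3+i\pi\zeta_2$ | [13] |

The six entries from Ref. [13] are called J111, V1111, V1001, F11111, F10100 and F00001 there. The entries marked (a)–(c) are derived below.

**(a) Gamma-function integrals.** Feynman parameters give

$$
\begin{aligned}
\int_q\frac{B_{01}(q)}{(q^2)^a}&=\frac{\Gamma(2-\delta-a)\Gamma(1-\delta)\Gamma(a-1+\delta)\Gamma(a-2+2\delta)}{\Gamma(a)\Gamma(2-\delta)\Gamma(1+\delta)^2},\\
\int_q\frac{P_1(p-q)}{(q^2)^a}\Big|_{s=1}&=\frac{\Gamma(a-1+\delta)\Gamma(3-2\delta-2a)}{\Gamma(3-2\delta-a)\Gamma(1+\delta)} .
\end{aligned} \tag{A2}
$$

The first formula at a = 1 is $I_{100}$. The second at a = δ, multiplied by the prefactor of $B_{00}$, is $S_{100}$. The first formula at a = 2, together with mass derivatives of $I_{111}$ and $I_{100}$, gives

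$$
\int_qB_{01}P_0^2=-\int_qB_{00}P_1^2=(D-3)I_{100},\qquad \int_qB_{11}P_1^2=-\tfrac{D-3}3I_{111}. \tag{A3}
$$

**(b) Massive outer lines.** Write the inner bubble as $1/\delta+f+O(\delta)$. The pole multiplies

$$
\int_qP_1(q)^2P_1(p-q)=\tfrac12(\delta B_{11}+B_{11}')=\tfrac13(\tau+\delta\kappa).
$$

The remaining integral converges and can be evaluated at D = 4. Put $q^2=(1-y)^2/y$, $Q=1-y+y^2$ and $\theta=2y-1$. At s = 1, the angular average of $P_1(p-q)$ is $y/(1-y)$. Thus

$$
V=\frac{\tau+\delta\kappa}{3\delta}+\int_0^1dy\,\rho f,\qquad \rho=\frac{(1-y)^2(1+y)}{Q^2}=\frac{1+\theta}{2Q}-\frac\theta{Q^2},
$$

with $f_{00}=2+\ln y-2\ln(1-y)$ and $f_{11}=2+\frac{1+y}{1-y}\ln y$. We use $\int_0^1\rho\,dy=\tau/3$, the identity $\rho\,\frac{1+y}{1-y}=\frac3{Q^2}-\frac{5+\theta}{2Q}$, and

$$
\int_0^1dy\,\ln y\,\Bigl\{\frac1Q,\frac\theta Q,\frac1{Q^2},\frac\theta{Q^2}\Bigr\}=\Bigl\{-2c,\ \frac{\zeta_2}3,\ -\frac{\tau+4c}3,\ \frac\tau3\Bigr\}. \tag{A4}
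$$

The first two entries follow by expanding in y, and the last two by partial integration. Integrals with ln(1 − y) follow from y → 1 − y. The results are

$$
\int_0^1\rho f_{11}\,dy=c-\frac\tau3-\frac{\zeta_2}6,\qquad \int_0^1\rho f_{00}\,dy=c-\frac\tau3+\frac{\zeta_2}2 .
$$

**(c) Massless outer lines.** Let $x=q^2$ and $X=p^2$. At D = 4, the angular average of $P_0(p-q)$ is $1/\max(x,X)$, and

$$
b(x)\equiv B_{01}(q)-B_{01}(0)=1-\Bigl(1+\frac1x\Bigr)\ln(1+x)=\sum_{j\ge1}\frac{(-x)^j}{j(j+1)} .
$$

In $U_{0;01}$, we separate $B_{01}(0)$ and then subtract the rest at p = 0, using Eq. (A3). This gives

$$
U_{0;01}=-AB_{00}+(D-3)I_{100}+\frac1X\int_0^Xb\,dx-\int_0^X\frac bx\,dx,
$$

$$
V_{0;01}=\frac1X\int_0^X\frac bx\,dx+\int_X^\infty\frac b{x^2}\,dx .
$$

At X = −1 − i0, the series yields $X^{-1}\int_0^Xb\,dx=2-\zeta_2$ and $\int_0^X(b/x)\,dx=\zeta_2-1$. The last integral is

$$
\int_X^\infty\frac b{x^2}\,dx=\frac1{2X}+\frac12\ln X-\frac{(1+X)^2}{2X^2}\ln(1+X)\ \to\ -\frac{1+i\pi}2 .
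$$

**Assembly.** Inserting the table and Eq. (A1) into Eq. (6), we find

$$
\begin{aligned}
\Sigma_2(1)={}&\frac{h^2}{4\delta^2}+\frac1\delta\Bigl[\tfrac{753}8-54\tau+n\bigl(\tfrac{163}8-6\tau+\tfrac92i\pi\bigr)+n^2\bigl(1+\tfrac{i\pi}2\bigr)\Bigr]\\
&+\tfrac{5325}{16}-\tfrac{297}2\tau-54\kappa-\tfrac{225}2c+\tfrac{27}4\zeta_2-\tfrac{81}2K\\
&+n\Bigl[\tfrac{1119}{16}-\tfrac{33}2\tau-6\kappa-\tfrac{27}2c-\tfrac{93}4\zeta_2-6K+\tfrac32\zeta_3+\tfrac{i\pi}2(33-3\tau-5\zeta_2)\Bigr]\\
&+n^2\bigl[3-\tfrac72\zeta_2+2i\pi\bigr].
\end{aligned} \tag{A5}
$$

Equations (4) and (A1) give

$$
\begin{aligned}
\Sigma_1(1)\Sigma_1'(1)={}&\frac1\delta\Bigl(\frac32h\tau-\frac{h^2}4\Bigr)-81+\tfrac{135}2\tau+\tfrac{27}2\kappa-27\zeta_2\\
&+n\Bigl[-18+\tfrac{15}2\tau+\tfrac32\kappa+\tfrac{i\pi}2(3\tau-9)\Bigr]-n^2\bigl(1+\tfrac{i\pi}2\bigr).
\end{aligned} \tag{A6}
$$

The sum of Eqs. (A5) and (A6) is the coefficient $\sigma_2$ of Eq. (7).

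## References

1. D. Podolsky, A. Auerbach, D. P. Arovas, Phys. Rev. B **84**, 174522 (2011).
2. M. Endres et al., Nature **487**, 454 (2012).
3. Y. Nishiyama, Eur. Phys. J. B **89**, 31 (2016).
4. S. Gazit, D. Podolsky, A. Auerbach, Phys. Rev. Lett. **110**, 140401 (2013).
5. M. Lohöfer et al., Phys. Rev. B **92**, 245137 (2015).
6. F. Rose, F. Léonard, N. Dupuis, Phys. Rev. B **91**, 224501 (2015).
7. D. Podolsky, S. Sachdev, Phys. Rev. B **86**, 054508 (2012).
8. Y. T. Katan, D. Podolsky, Phys. Rev. B **91**, 075132 (2015); arXiv:1412.4546.
9. M. Combescot, M. Droz, J. M. Kosterlitz, Phys. Rev. B **11**, 4661 (1975).
10. P. N. Maher, L. Durand, K. Riesselmann, Phys. Rev. D **48**, 1061 (1993), erratum **52**, 553 (1995); A. Ghinculov, J. J. van der Bij, Nucl. Phys. B **436**, 30 (1995).
11. V. Borodulin, G. Jikia, Phys. Lett. B **391**, 434 (1997); arXiv:hep-ph/9609447.
12. S. P. Martin, Phys. Rev. D **70**, 016005 (2004).
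13. J. Fleischer, M. Yu. Kalmykov, A. V. Kotikov, Phys. Lett. B **462**, 169 (1999); arXiv:hep-ph/9905249.
14. H. Kleinert, V. Schulte-Frohlinde, *Critical Properties of φ⁴-Theories* (World Scientific, 2001).
15. W. J. Marciano, S. S. D. Willenbrock, Phys. Rev. D **37**, 2509 (1988).
16. A. Pelissetto, E. Vicari, Phys. Rep. **368**, 549 (2002).
17. M. Campostrini, A. Pelissetto, P. Rossi, E. Vicari, Phys. Rev. E **65**, 066127 (2002).
18. A. I. Davydychev, J. B. Tausk, Nucl. Phys. B **397**, 123 (1993).
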